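# The Simplex Algorithm in Dimension Four

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the random edge pivot rule on linear programs with four variables and $n$ constraints. Its worst-case expected number of steps is trivially at least linear and at most quadratic. We show that it is neither. There are simple 4-polytopes on which the rule takes $\Omega(n^{4/3}/\log^{1/3}n)$ steps, and it never takes more than $O(n^{3/2})$ steps in expectation. The upper bound holds for all abstract programs, that is, for acyclic unique sink orientations of duals of simplicial 3-spheres. For these we match it up to a factor $\sqrt{\log n}$. For linear programs the exact exponent remains open.

## 1 Introduction

Let $P$ be a simple polytope with $n$ facets, and let $\varphi$ be a linear function that is not constant on any edge. The simplex algorithm walks to the $\varphi$-minimal vertex along edges on which $\varphi$ decreases, and a pivot rule decides which edge to take. The simplest randomized rule is *random edge*, which chooses uniformly among the decreasing edges.

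Kaibel, Mechtel, Sharir and Ziegler [7] proved that in dimension three the worst case of this rule lies asymptotically between $1.3473n$ and $1.4943n$. In that dimension every rule is linear, so only the constant is in question. Dimension four is the first in which the order of growth depends on the rule. A 4-polytope can have $n(n-3)/2$ vertices, a monotone path can visit all of them (Pfeifle [10]), and many classical deterministic rules need $\Omega(n^2)$ steps (Amenta and Ziegler [1]).

Much less is known about random edge. The superpolynomial lower bounds of Matoušek and Szabó [9] for abstract cubes, and of Friedmann, Hansen and Zwick [4] for linear programs, need growing dimension. The general upper bound of Gärtner and Kaibel [5] is proportional to the number of vertices, so it is quadratic in dimension four. Gillmann [6] proved an $O(n)$ bound for dual cyclic 4-polytopes, which have the maximal number of vertices. We know of no superlinear lower bound and no subquadratic upper bound for general 4-polytopes in the literature.

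To summarize the results, let $R(n)$ be the largest expected number of steps of random edge over all simple 4-polytopes with at most $n$ facets, all objective functions and all starting vertices. Let $R_{\rm abs}(n)\ge R(n)$ be the same maximum over the abstract programs defined in Section 2. We prove

$$
\Omega\Big(\frac{n^{4/3}}{\log^{1/3}n}\Big)\ \le\ R(n)\ \le\ O(n^{3/2})
\qquad\text{and}\qquad
\Omega\Big(\frac{n^{3/2}}{\log^{1/2}n}\Big)\ \le\ R_{\rm abs}(n)\ \le\ O(n^{3/2}).
$$

So the linear behavior of random edge ends in dimension three. In dimension four, however, the rule still beats the number of vertices by a polynomial factor. The exponent for abstract programs is exactly $3/2$.

The lower bounds rest on diffusion. Where two finely rounded 2-faces cross, the graph is a directed square grid. The walk crosses an $s\times s$ grid diagonally and spreads out by only about $\sqrt s$. About $\sqrt s$ new facets suffice to collect it again, and the facets that form the grids are used many times. The arrangement of grids and connections resembles Sharir's construction of long monotone paths in line arrangements, reported in [3].

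For the upper bound we show that the walk cannot avoid spreading out, and that only $O(n)$ vertices can undo this. Section 3 contains the lower bound for linear programs and the upper bound. Section 4 contains the abstract lower bound.

## 2 Basics

We direct every edge towards its end with smaller $\varphi$. This gives an *acyclic unique sink orientation* (AUSO): it is acyclic, and every nonempty face has exactly one sink.

Let $\Sigma$ be a simplicial 3-sphere with $n$ *nodes*; we keep the word "vertex" for its dual. The dual has a vertex for each tetrahedron, an edge for each triangle, a 2-face for each segment and a facet for each node. In general, the tetrahedra containing a given simplex form a face, and the empty simplex gives the whole dual. An *abstract program* with $n$ facets is such a dual together with an AUSO. Every linear program on a simple 4-polytope is an example.

As in a simple polytope, each vertex has four edges and lies on four facets. Every set of edges at a vertex spans a face, and two facets share at most one 2-face. We use the following count from Kalai [8].

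**Lemma 2.1.** *An acyclic orientation is an AUSO if and only if $\sum_v 2^{\operatorname{indeg}(v)}$ equals the number of nonempty faces.*

*Proof.* Every face has at least one sink. A vertex is a sink exactly in the faces spanned by subsets of its incoming edges. ∎

Fix a 2-face $F$, and call the two facets containing it *lower* and *upper*. A vertex $v$ of $F$ has two edges in $F$. It also has a *lower edge* in the lower facet and an *upper edge* in the upper facet. We call $v$

- *rising* if its upper edge is outgoing, and *falling* otherwise;
- *sealed* if its lower edge is incoming;
- *passing* if one of its edges in $F$ is incoming and the other is outgoing.

The constructions use two operations.

*Cutting a vertex* $v$ replaces it by a tetrahedron with one new vertex on each edge at $v$. We direct this tetrahedron by a linear order of its vertices in which those on incoming edges come first. In $\Sigma$ this is a stellar subdivision, and it adds one facet.

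*Rounding $F$ to height $H$* replaces every vertex $v$ of $F$ by a path $(v,0),\dots,(v,H)$, the *fiber* over $v$. The second coordinate is the *level*. The lower edge of $v$ is attached at level $0$ and the upper edge at level $H$. Every edge $vw$ of $F$ becomes $H+1$ edges $(v,h)(w,h)$, directed as $vw$ was. The fiber is directed from level $0$ to level $H$ if $v$ is rising, and the other way if $v$ is falling. In $\Sigma$ this subdivides the segment dual to $F$, and it adds $H$ facets.

**Lemma 2.2.** *Both operations turn abstract programs into abstract programs.*

*Proof.* The new tetrahedron and the fibers are acyclic, and contracting them restores the old orientation. So the new orientation is acyclic, and we can apply Lemma 2.1.

Cutting a vertex of indegree $i$ gives vertices of indegrees $i,1,2,3$. Both the sum and the number of faces grow by $14$.

For rounding, let $i_F(v)$ be the indegree of $v$ within $F$. Then $F$ has $f=\sum_{v\in F}2^{i_F(v)}$ nonempty faces, and rounding adds $2Hf$ faces. The vertex $(v,0)$ has the indegree of $v$, and the other $H$ vertices of the fiber have indegree $i_F(v)+1$. So the sum also grows by $2Hf$. ∎

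**Lemma 2.3.** *Let $v\in F$ be rising, sealed and passing, and let $L,L'\ge0$. By $L+L'$ cuts we can replace $v$ in $F$ by a directed path of sealed passing vertices: one rising, then $L$ falling, then $L'$ rising. In a linear program the cuts can be made by hyperplanes, with all new vertices arbitrarily close to $v$.*

*Proof.* Cut a sealed passing vertex, and name the new vertices *low*, *up*, *in* and *out* after the edges on which they lie. Then *in* and *out* replace the old vertex in $F$. The following orders are allowed, and each leaves both of them sealed and passing.

| old vertex | order | types of *in* and *out* |
|---|---|---|
| rising | low, in, out, up | rising, rising |
| rising | low, in, up, out | rising, falling |
| falling | low, up, in, out | falling, falling |

Repeating these cuts gives the path. In a polytope the four points can be placed on their edges at arbitrary small distances from $v$, so every allowed order is realized by $\varphi$. ∎

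We call the first $L+1$ vertices of this path a *funnel*.

Next we describe the walk in a rounded face. Give the fiber over each passing vertex $v$ its own sequence of fair coin tosses. Whenever the walk has two choices in this fiber, heads sends it to the next fiber and tails sends it along the other outgoing edge. Let $X_v$ be the number of tails before the first head. Suppose the walk enters the fiber at level $h$, where $h\ge1$ or $v$ is sealed.

- **(W1)** If $v$ is rising, the walk moves on at level $h+X_v$ when this is at most $H$. Otherwise it leaves through the upper edge.
- **(W2)** If $v$ is falling, the walk moves on at level $h-X_v$ when this is at least $1$. If $v$ is also sealed, it always moves on, at level $\max(0,h-X_v)$.

A sum of $\ell$ variables $X_v$ is the number of tails before the $\ell$-th head. Hoeffding's inequality, applied to $2\ell+k-1$ and to $2\ell-k$ tosses, gives for integers $k\ge1$

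$$
\Pr\Big[\,\big|\textstyle\sum X_v-\ell\big|\ge k\Big]\ \le\ 2\exp\Big(-\dfrac{k^2}{4\ell+2k}\Big). \tag{1}
$$

All logarithms are natural.

## 3 The Random Edge Rule

### 3.1 Lower Bounds

**Theorem 3.1.** $R(n)=\Omega(n^{4/3}/\log^{1/3}n)$.

*Proof.* Let $m$ be large, and put

$$
s=\lceil m^2\log m\rceil,\qquad k=\lceil 20m\log m\rceil,\qquad N=(m+2)s,\qquad H=2s,\qquad h_0=s-3k .
$$

We construct a linear program with $O(m^3\log m)$ facets on which the walk takes $\Omega(m^4\log m)$ steps with probability $1-o(1)$. Taking $m$ as large as $n$ permits then proves the theorem.

**Step 1: A deformed product.** Let $P_0\subset\mathbb R^4$ be defined by

$$
(x_3,x_4)\in\operatorname{conv}\{(c,c^2):c=1,\dots,N\},\qquad 0\le x_1\le m+1,\qquad x_2\le(2m+2)^2,
$$

$$
x_2\ \ge\ (2i+1)x_1-i(i+1)+(-1)^i\frac{x_3}{4N}\qquad(i=0,\dots,m),
$$

and let $\varphi=-x_1$. For $1\le i\le m$, let $F_i$ be the 2-face on which the inequalities $i-1$ (lower) and $i$ (upper) are tight. On $F_i$ we have $x_1=i-(-1)^ix_3/(4N)$. These values increase with $i$ for every feasible $x_3$. So $P_0$ is combinatorially a product of two polygons, a deformed product in the sense of [1].

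The faces $F_i$ are pairwise disjoint. Each has one vertex $v(i,c)$ in every *column* $c=1,\dots,N$. All these vertices are rising and sealed, and for $i<m$ the upper edge of $v(i,c)$ is the lower edge of $v(i+1,c)$. The face $F_i$ contains a directed path through all columns, in increasing order for odd $i$ and in decreasing order for even $i$.

Divide the columns into $m$ consecutive *blocks*. The two end blocks have $2s$ columns each, and the others have $s$. For each $i$ we number the blocks $1,\dots,m$ along the directed path in $F_i$.

**Step 2: Funnels.** In each $F_i$, replace the last vertex of each of the blocks $1,\dots,m-2$ by a funnel with $9k$ falling vertices, using Lemma 2.3. For a funnel in column $c$, consider the affine function

$$
\lambda_c=-2H^2(x_4-2cx_3+c^2).
$$

In column $c'$ it has the value $-2H^2(c'-c)^2$. We make all cuts so small that $|\lambda_c|<1/2$ at the vertices of this funnel, and $\lambda_c<-H^2$ at all other vertices of $F_i$.

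**Step 3: Rounding, with shortcuts in the funnels.** For $1\le h\le H$, let $\psi_h$ be the affine function of $\xi$ that agrees with $(H-\xi)^2$ at $\xi=h-1$ and $\xi=h$. Put $\psi=\max_h\psi_h$. Let $\chi$ be the affine function that agrees with $\psi$ at $1/2$ and at $h_0-1/2$. All these affine functions have slopes in $[-2H,-1]$.

The function $\chi-\psi$ is concave, and its absolute value at $0,1,h_0-1,h_0$ is $(h_0-1)/2$. Hence

$$
\chi-\psi\ge1\ \text{ on }[1,h_0-1],\qquad \chi-\psi\le-1\ \text{ at }0\text{ and on }[h_0,\infty). \tag{2}
$$

Also $\chi<H^2$ on $[0,\infty)$.

For each $i$, let $\rho$ and $\rho'$ be the slacks of the lower and upper facet of $F_i$. Add the linear inequalities

$$
\rho'\ge\sigma\eta\,\psi_h(\rho/\eta)\qquad\text{and}\qquad \rho'\ge\sigma\eta\,\big(\chi(\rho/\eta)+\lambda_c\big),
$$

one for each $h$ and one for each funnel column $c$ of $F_i$. Here $\sigma>0$ is chosen small first, and then $\eta>0$ is chosen small. These inequalities only remove points with $\rho,\rho'=O(\eta)$, so the different faces $F_i$ do not interact.

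Let $v$ be a vertex of $F_i$, and consider the 2-face spanned by its lower and upper edge. On this face we use the coordinates $\xi=\rho/\eta$ and $\zeta=\rho'/(\sigma\eta)$. Near $v$ the constraints read

$$
\xi\ge0,\qquad \zeta\ge0,\qquad \zeta\ge\psi_h(\xi),\qquad \zeta\ge\chi(\xi)+\lambda_c(v)+O(\eta).
$$

There are two cases.

- If $v$ is not in a funnel, the constraints involving $\chi$ are slack. Then $v$ is replaced by a path with vertices at the levels $\xi=0,1,\dots,H$.
- If $v$ is in a funnel, exactly one of them matters. By (2), the path has the levels $0$ and $h_0,\dots,H$, and just two levels in between, one in $(0,1)$ and one in $(h_0-1,h_0)$. We regard corresponding intermediate levels in the fibers of one funnel as the same level.

In the coordinates $(\rho,\rho')$, each edge of the path has direction $(1,-a\sigma)$ with $0<a\le 2H+1$. The upper edge has direction $(1,0)$. So for small $\sigma$ the path is directed upwards if $v$ is rising, and downwards if $v$ is falling.

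Every vertex of the path lies on exactly four facets. As $\eta\to0$, the directions of its other two edges tend to those of the edges of $F_i$ at $v$, so they have the same orientations. If a level occurs over two adjacent vertices of $F_i$, then the two fiber vertices share three facets, and hence are adjacent.

Thus the walk obeys (W1) and (W2), with steps counted along the actual fibers, provided it only passes between fibers at levels that occur in both. A final small perturbation makes the polytope simple and $\varphi$ generic, and preserves all the vertices and directed edges just described. The number of facets is $O(N+m^2k+mH)=O(m^3\log m)$.

**Step 4: The walk.** Consider the event that $|\sum X_v-\ell|<k$ for every interval of $\ell\le4s$ consecutive passing vertices in every $F_i$. There are at most $m^7$ such intervals, and $k^2/(16s+2k)\ge20\log m$. By (1) the event has probability $1-o(1)$, and we assume that it occurs.

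Suppose the walk enters block 1 of $F_i$ at level $0$, with between $s-k$ and $s+k$ fibers to pass before the first funnel. For $i=1$ we choose the starting vertex so that this holds.

By (W1) the walk reaches the funnel at a level in $[s-2k,s+2k]$. This level occurs in the funnel. In the rising fiber of the funnel the walk climbs to a level of at most $s+3k$, from where at most $6k+3$ fiber edges lead down to level $0$. The $9k$ falling fibers have $\sum X_v>8k$. By (W2) the walk therefore leaves the funnel at level $0$.

The next block has $s-1$ fibers before its funnel, so the same argument applies. By induction, the walk leaves the funnel of block $m-2$ at level $0$.

The last two blocks consist of $3s$ rising vertices. The walk leaves through the upper edge of the $j$-th of them, where $j$ is the first index with $X_1+\dots+X_j>2s$. On our event, $2s-k<j\le2s+k$. This vertex is in the $(j-s)$-th column of the end block, counted from the inner end. No cut was made in that column. So for $i<m$ the walk enters block 1 of $F_{i+1}$ at level $0$, with $j-s-1\in[s-k,s+k]$ fibers to pass before the first funnel.

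This is the situation from which we started. Hence the walk traverses all $m-2$ inner blocks of all $m$ faces, and takes at least $m(m-2)s$ steps. ∎

### 3.2 Upper Bounds

**Theorem 3.2.** $R(n)\le R_{\rm abs}(n)=O(n^{3/2})$.

*Proof.* Fix an abstract program with $n$ facets and a starting vertex. As in the flow model of [7], let $p(e)$ be the probability that the walk uses the edge $e$. Call a vertex *ordinary* if it has indegree two and is not the starting vertex, and *special* otherwise.

Let $N_i$ be the number of vertices of indegree $i$. Counting sinks of facets gives $N_3+4N_4=n$. Counting edges gives $N_1+2N_0=N_3+2N_4$. So there are at most $2n+1$ special vertices. Each ordinary vertex is the sink of the 2-face spanned by its incoming edges, so there are at most $n^2/2$ ordinary vertices.

For an ordinary vertex $v$, let $x_v\ge y_v$ be the values of $p$ on its incoming edges. Both outgoing edges have the value $(x_v+y_v)/2$. The expected number of steps is at most $S+2n+1$, where

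$$
S=\sum_{v\text{ ordinary}}(x_v+y_v).
$$

**Step 1: An isoperimetric inequality.** For $\theta>0$, let $I(\theta)$ be the number of ordinary vertices with $y_v>\theta$. Let $B(\theta)$ be the number of vertices that are special, or ordinary with $y_v\le\theta<x_v$. We claim that

$$
I(\theta)\ \le\ 12\,B(\theta)/\theta. \tag{3}
$$

List the vertices so that all edges point forward. Let $E_t$ be the set of edges from the first $t$ vertices to the others. A directed path contains at most one edge of $E_t$, so $\sum_{e\in E_t}p(e)\le1$. Call a facet *active at time $t$* if it contains an edge $e\in E_t$ with $p(e)>\theta$. Every edge lies in three facets, so at most $3/\theta$ facets are active at any time.

Consider the moment at which an ordinary vertex $v$ is passed in the list. If $y_v>\theta$, all four facets at $v$ are already active, because each contains one of the two incoming edges. If $x_v\le\theta$, no outgoing edge has $p(e)>\theta$. In neither case does a facet become active. So there are at most $4B(\theta)$ activations of facets in total.

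Now let $v$ be ordinary with $y_v>\theta$, and let $f,g$ be the two facets that contain both its incoming edges. Both are active just before $v$ is passed. Name them so that the current unbroken period of activity of $f$ began no earlier than that of $g$, and charge $v$ to that activation of $f$.

The facet $g$ is active at the time of this activation. Moreover, the pair $\{f,g\}$ determines $v$, since $v$ is the unique sink of $f\cap g$. So each activation is charged at most $3/\theta$ times, which proves (3).

**Step 2: Integration over $\theta$.** Put $\tau=n^{-1/2}$, $a_v=x_v+\tau$ and $b_v=y_v+\tau$, and let

$$
\Lambda=\sum_{v\text{ ordinary}}\log(a_v/b_v).
$$

We use $I(\theta)\le n^2/2$ for $\theta\le\tau$. For $\theta\ge\tau$ we use (3) together with $1/\theta\le2/(\theta+\tau)$. This gives

$$
\sum_v y_v=\int_0^1I(\theta)\,d\theta\ \le\ \frac{n^{3/2}}2+24\int_0^1\frac{B(\theta)}{\theta+\tau}\,d\theta\ \le\ \frac{n^{3/2}}2+24\Lambda+O(n\log n).
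$$

In the last step, an ordinary vertex contributes $\log(a_v/b_v)$ to the integral, and a special vertex contributes $\log(1+1/\tau)$. Furthermore,

$$
x_v-y_v=a_v-b_v\le a_v\log(a_v/b_v)\le2\log(a_v/b_v).
$$

Hence

$$
S\ \le\ n^{3/2}+50\Lambda+O(n\log n). \tag{4}
$$

**Step 3: A bounded concave potential.** Give the edge $e$ the weight $p(e)/(p(e)+\tau)\in[0,1)$. Let $\Delta_v$ be the total weight of the outgoing edges at $v$ minus that of the incoming edges. The numbers $\Delta_v$ sum to zero over all vertices, and each is at least $-4$. So their sum over the ordinary vertices is at most $4(2n+1)\le9n$.

At an ordinary vertex,

$$
\Delta_v=\tau\Big(\frac1{a_v}+\frac1{b_v}-\frac4{a_v+b_v}\Big)=\frac{\tau\,(a_v-b_v)^2}{a_vb_v(a_v+b_v)}\ \ge\ \frac{\tau\log^2(a_v/b_v)}{a_v+b_v},
$$

because $\log(a/b)\le(a-b)/\sqrt{ab}$ for $a\ge b>0$. Put $Z=S+n^{3/2}$, so that $\sum_v(a_v+b_v)\le Z$. The Cauchy–Schwarz inequality yields

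$$
\Lambda\ \le\ \sqrt{9n/\tau}\,\sqrt Z\ =\ 3n^{3/4}\sqrt Z .
$$

With (4) we obtain $Z\le150\,n^{3/4}\sqrt Z+O(n^{3/2})$. Therefore $Z=O(n^{3/2})$. ∎

## 4 Abstract Programs

In Section 3.1 every block is rising, so the walk needs a funnel after each block. On a sphere we can make rising and falling blocks alternate. Then one funnel for each face $F_i$ is enough.

**Theorem 4.1.** $R_{\rm abs}(n)=\Omega(n^{3/2}/\log^{1/2}n)$.

*Proof.* Let $m$ be large, and put $k=\lceil10^4m\log m\rceil$, $s=100k$ and $H=2s$. We construct an abstract program with $O(ms)$ facets on which the walk takes $\Omega(m^2s)$ steps with probability $1-o(1)$. Since $s=\Theta(m\log m)$, this proves the theorem.

**Step 1: The sphere.** Take a cycle $C$ that contains disjoint segments $A_1,\dots,A_m$ and $B_0,\dots,B_{2m+2}$, with one further node between any two consecutive ones. Declare one node of each $A_i$ lower and the other upper.

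An *event* is a pair $(i,j)$ with $1\le i\le m$ and $0\le j\le 2m+2$. List the events by increasing $i$, with $j$ increasing for odd $i$ and decreasing for even $i$. Number them $e=1,\dots,M$. The last event of row $i$ and the first event of row $i+1$ have the same $j$.

For $e=(i,j)$ we triangulate a disc with boundary $C$ as follows. Insert the quadrilateral that has $A_i$ and $B_j$ as opposite sides. Cone each of the two remaining regions from a new node, and add a diagonal of the quadrilateral. The two diagonals give two triangulated discs $D_e$ and $D'_e$; we decide below which is which. They differ by the tetrahedron $T_e=A_i\cup B_j$. Let $D'_0=D_{M+1}$ be the cone over $C$ from one more new node.

Every interior simplex of $D_e$ or $D'_e$ contains a cone node of that event, or a node of $A_i$ together with a node of $B_j$. So discs of different events meet only in $C$, and $D'_e\cup D_{e+1}$ is a 2-sphere for $0\le e\le M$. Let $S_e$ be the cone over this 2-sphere from a new node $z_e$. Placing the discs as successive pages of an open book with binding $C$ shows that

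$$
S_0,\ T_1,\ S_1,\ T_2,\ \dots,\ T_M,\ S_M \tag{5}
$$

together form a simplicial 3-sphere. It has $O(m^2)$ nodes.

**Step 2: The orientation.** Recall that an ordering of the maximal simplices is a *shelling* if each of them has a unique minimal face that is not contained in an earlier one. Every triangulated disc is shellable, and every partial shelling of a 2-sphere can be completed [2]. So we can choose a shelling of $D'_e\cup D_{e+1}$ that begins with $D_{e+1}$. Write $r(\Delta)$ for the minimal new face of a triangle $\Delta$ in this shelling. In (5), list the tetrahedra of $S_e$ in the reverse of this order.

Read backwards, the list (5) is a shelling. The minimal new faces are as follows.

- For $T_e$ it is the diagonal of $D_e$.
- For a tetrahedron $z_e\cup\Delta$ with $e<M$ it is $z_e\cup r(\Delta)$, if $\Delta\in D_{e+1}$ or $e=0$.
- For every other tetrahedron $z_e\cup\Delta$ it is $r(\Delta)$.

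Direct every edge of the dual forward in the list (5). A tetrahedron $T$ is a sink of the face given by a simplex $\omega\subseteq T$ exactly when $\omega$ contains the minimal new face of $T$. This holds exactly when $T$ is the first tetrahedron of the shelling that contains $\omega$. So we have an abstract program.

Let $F_i$ and $G_j$ be the 2-faces dual to $A_i$ and $B_j$. The faces $F_i$ are pairwise disjoint, and so are the faces $G_j$. Each of them contains a directed path through all its vertices, in the order (5). This path has two vertices in every $S_e$, which we call *auxiliary*, and it contains $T_e$ for the events $e$ that involve the face.

At $T_e$ with $e=(i,j)$, the lower and upper edge with respect to $F_i$ are the two edges of $G_j$. One of them is incoming and the other is outgoing. Exchanging $D_e$ and $D'_e$ exchanges these roles. We choose the discs so that $T_e$ is falling if $j\in\{2,4,\dots,2m\}$, and rising, hence sealed, otherwise.

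**Step 3: Rounding and funnels.** Round every $G_j$ to height $s-1$. This replaces $T_e$ by a directed path of $s$ passing vertices of $F_i$, all of the same type as $T_e$. We call this path a *block*. In their order along $F_i$, the blocks are

- a rising *entry block*;
- $2m+1$ blocks that alternate, beginning and ending with a rising one;
- a rising *exit block*.

Consecutive blocks are separated by two auxiliary vertices.

Using Lemma 2.3, replace the last vertex of each entry block by a funnel with $s$ falling vertices, followed by $s/2$ rising vertices. Finally round every $F_i$ to height $H$. By Lemma 2.2 the result is an abstract program, and it has $O(ms)$ facets.

**Step 4: The walk.** Between the start of its entry block and the end of its exit block, $F_i$ has at most $3ms$ vertices. Consider the following event.

- In every interval of this part of every $F_i$, the sum of $X_v$ over the rising vertices differs from their number by less than $k$. The same holds for the falling vertices.
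- We have $X_v\le k$ for every auxiliary passing vertex of every $G_j$.

These are at most $m^6$ conditions, and $k^2/(12ms+2k)\ge8\log m$. By (1) the event has probability $1-o(1)$, and we assume that it occurs.

Suppose the walk enters the entry block of $F_i$ at level $0$, within $8k$ positions of the middle of the block. For $i=1$ we start it there. It climbs to a level of at most $s/2+11k<s-k$. By (W2), the $s$ falling fibers of the funnel then return it to level $0$.

From that point on, compare the level with the value it would have if $X_v=1$ at all non-auxiliary vertices and $X_v=0$ at the auxiliary ones. This nominal level rises to $s/2$ and then alternates between $s/2$ and $3s/2$. There are at most $4m+4\le k$ auxiliary vertices in this part of $F_i$, so the true level stays within $3k$ of the nominal one. In the alternating blocks and at the auxiliary vertices it therefore lies strictly between $0$ and $H$, and (W1) and (W2) apply.

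The walk thus passes all $2m+1$ alternating blocks, and reaches the exit block at a level within $3k$ of $3s/2$. By (W1) it leaves through an upper edge, within $5k$ positions of the middle of that block.

Let $i<m$, and let the exit block belong to the event $e=(i,j)$. The upper edge just taken is a copy of an edge of $G_j$, and the next event is $(i+1,j)$. Between the two, $G_j$ has only its two auxiliary vertices in $S_e$. By (W1) and (W2), applied to $G_j$, each of their fibers shifts the walk by at most $k$ positions. The walk then arrives through a lower edge in the entry block of $F_{i+1}$, within $8k$ positions of its middle.

By induction the walk passes the alternating blocks of all $m$ faces, and takes at least $m(2m+1)s$ steps. ∎

**Discussion.** (1) The proof of Theorem 3.2 uses no convexity. By Theorem 4.1, its exponent cannot be improved by any argument that applies to all AUSOs on duals of 3-spheres.

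(2) We do not claim that the spheres of Section 4 are polytopal, and we have not closed the gap between $4/3$ and $3/2$ for linear programs. The gap comes from the number of grids that one funnel can serve. A linear program realizing the alternating blocks would give the exponent $3/2$. An upper bound with a smaller exponent would show that convexity speeds up random edge by a polynomial factor already in dimension four.
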